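\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\dd}{\hbox{-}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent\ignorespaces}
\newtheorem{thm}{}[section]

\title{A short proof that pentagonal graphs have\\ bounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is pentagonal if all its induced odd cycles have length five. Chudnovsky, Scott and Seymour
settled a case of a conjecture of Gy\'arf\'as by showing that such graphs are $58000$-colourable.
We give a short, self-contained proof, which also lowers the bound to $25916$.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. An induced cycle with at least four edges is a {\em hole}, and one with
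exactly $n$ edges is an {\em $n$-hole}. Gy\'arf\'as~\cite{gyarfas} conjectured that the chromatic number
of a graph is bounded in terms of its clique number and the length of its longest odd hole.
Scott and Seymour~\cite{oddholes} proved this for graphs with no odd hole at all. The next case concerns
{\em pentagonal} graphs, those with no triangle and no odd hole of length seven or more.
It was settled by Chudnovsky, Scott and Seymour~\cite{threesteps}, whose main theorem says that $58000$
colours suffice for these graphs. The purpose of this paper is to give a short proof of that theorem,
in the following slightly stronger form:

\begin{thm}\label{main}
If $G$ is a pentagonal graph, then $\chi(G)\le 25916$.
\end{thm}

That some bound exists also follows from three later and more general theorems, on holes of consecutive
lengths~\cite{holeseq}, long odd holes~\cite{longodd} and holes of prescribed residue~\cite{residue}.
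Their proofs are substantial. For instance, \cite{holeseq} relies on~\cite{threesteps} to find $7$-holes, and
\cite{longodd}, which proves the whole conjecture, relies on theorems of~\cite{longholes} and~\cite{chandeliers}.
We know of no earlier improvement of the number $58000$, although it is suggested in~\cite{threesteps}
that the truth may be four. (If $4$-holes are excluded as well, three colours are enough~\cite{plummerzha}.)

Write $N^2(v)$ for the set of vertices at distance exactly two from $v$.
As in~\cite{threesteps}, the argument has two halves. For a pentagonal graph $G$, we show:
\begin{itemize}
\item if every set $N^2(v)$ is $\kappa$-colourable, then $\chi(G)\le 14\kappa+16$;
\item if we pass three times in succession from the current graph to one of its sets $N^2(v)$, discarding
a few stable sets on the way, then what remains is bipartite.
\end{itemize}
In each half the work is done by a single $5$-hole. In the first, it supplies two paths of different parity with
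the same ends. This replaces the lollipops, the stable levellings and the detour through radius three
in~\cite{threesteps}, though unlike those tools it is special to pentagonal graphs. In the second, it forces a
triangle. This replaces the case analysis of the Gr\"otzsch graph in~\cite{threesteps}, and the
classification there of the ways to cover a $5$-hole.

Several ingredients are borrowed. Step (1) in the proof of \ref{radius} is standard, step (2) is the ``right-active'' argument of
Chudnovsky, Scott, Seymour and Spirkl~\cite[2.1]{longodd}, and the device of deleting neighbourhoods and
keeping a component of large chromatic number goes back to Gy\'arf\'as~\cite{gyarfas}.
The idea of accumulating several covers of one set comes from~\cite{longholes,holeseq}, and
\ref{link} is adapted from 6.2 and the opening of the proof of 6.3 in~\cite{threesteps}.
Everything we use is proved below.

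\section{Reducing to radius two}

We write $N_G(v)$ for the set of neighbours of $v$ in $G$, and $N^2_G(v)$ for the set of vertices at distance
two from $v$ in $G$, usually omitting the subscript $G$. For $X\subseteq V(G)$, we abbreviate the chromatic number of
the induced subgraph $G[X]$ to $\chi(X)$, and call $X$ {\em connected} if $G[X]$ is connected.
Lengths of paths are counted in edges. Two facts about pentagonal graphs are used throughout: every set $N(v)$ is
stable, and if $\chi(X)\ge 3$ then $G[X]$ has a $5$-hole (take a shortest odd cycle).

\begin{thm}\label{radius}
Let $\kappa\ge 0$ be an integer, and let $G$ be a pentagonal graph in which $\chi(N^2(v))\le\kappa$ for all
$v\in V(G)$. Then $\chi(G)\le 14\kappa+16$.
\end{thm}
\Proof
Assume that $\chi(G)\ge 14\kappa+17$ and, as we may, that $G$ is connected. Fix a vertex, and let $L_i$ be the
set of vertices at distance $i$ from it. Levels of the same parity can share their colours, so
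$\chi(L_k)\ge 7\kappa+9$ for some $k$. Since $L_0$ and $L_1$ are stable, $k\ge 2$.
Put $A=L_{k-1}$ and $B=L_k$.

\claim{1}{For $x,y\in A$, all induced paths between $x$ and $y$ that have length at least four and interior in $B$
have the same parity.}
We may assume that $x,y$ are distinct and nonadjacent. The set $L_0\cup\cdots\cup L_{k-2}$ is connected and
contains a neighbour of each of them, so it includes the interior of an induced path $T$ between $x$ and $y$.
Any path as in (1) forms with $T$ a hole of length at least six. That hole is even, so the path has the parity
of $T$. Thus (1) holds.

\bigskip

Order $A$ linearly, and for $v\in B$ let $f(v)$ be the least neighbour of $v$ in $A$. For $u,v\in B$, say that $v$ is
{\em later} than $u$ if $f(v)>f(u)$. In that case $f(u)$ is not adjacent to $v$.

\claim{2}{There are a $5$-hole $P$ of $G[B]$ and a connected set $X\subseteq B$ with $\chi(X)\ge 7\kappa+6$,
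such that every vertex of $X$ is later than every vertex of $P$, and some vertex $p$ that maximizes $f$ on
$V(P)$ has a neighbour in $X$.}
Call $v\in B$ {\em active} if it has a neighbour in a connected set $X\subseteq B$ with $\chi(X)\ge 7\kappa+6$,
all of whose vertices are later than $v$. Suppose that some connected set $D\subseteq B$ of inactive vertices has
$\chi(D)\ge 7\kappa+7$. The vertices that minimize $f$ on $D$ have a common neighbour, and so form a stable set $S$.
Hence some component of $G[D\setminus S]$ has chromatic number at least $7\kappa+6$. As $D$ is connected, some
vertex of $S$ has a neighbour in this component, and is therefore active, a contradiction.

So the inactive vertices can be coloured with $7\kappa+6$ colours, and the active ones need at least three.
Take a $5$-hole $P$ of active vertices, a vertex $p$ maximizing $f$ on $V(P)$, and a set $X$ showing that $p$ is
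active. These satisfy (2).

\bigskip

The vertices of $X$ with a neighbour in $P$ form a nonempty $5$-colourable set. Delete them from $G[X]$, and let $C$ be
the vertex set of a component of what remains with $\chi(C)>7\kappa$. Since $X$ is connected, some
$q\in X\setminus C$ has neighbours in both $C$ and $P$.

\claim{3}{If $W\subseteq V(G)\setminus C$ and $|W|\le 7$, then some $x\in A$ has a neighbour in $C$ and none in $W$.}
Since $\chi(C)>7\kappa$, some $v\in C$ lies in none of the sets $N^2(w)$ with $w\in W$. Take $x=f(v)$. If $x$ were
adjacent to some $w\in W$, then either $v\in N^2(w)$ or $\{v,w,x\}$ would be a triangle. Thus (3) holds.

\bigskip

The neighbours of $q$ form a stable set, so we can number the vertices of $P$ as $p_1,\ldots,p_5$ in order,
in such a way that $N(q)\cap V(P)$ is $\{p_1\}$ or $\{p_2,p_5\}$. Let $r=p_1$ in the first case, and $r=q$ in the second.
Either way, $r\dd p_2\dd p_3\dd p_4\dd p_5\dd r$ is a $5$-hole. Let $y_3=f(p_3)$ and $y_4=f(p_4)$.
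By (2), neither of them has a neighbour in $X$.

\claim{4}{Both $y_3$ and $y_4$ are adjacent to $r$.}
By symmetry it is enough to treat $y_3$; suppose it is not adjacent to $r$. By (3), choose $x\in A$ with a neighbour in $C$
and none in $\{r,p_2,p_3,p_4,p_5,y_3\}$. Let $Q$ be an induced path from $x$ to $r$ with interior in $C\cup\{q\}$.
It has length at least two, and no vertex of $Q$ other than $r$ has a neighbour in $\{p_2,p_3,p_4,p_5,y_3\}$.
Also $y_3$ is adjacent to neither $p_2$ nor $p_4$, since $G$ has no triangle. Consequently
$x\dd Q\dd r\dd p_2\dd p_3\dd y_3$ is an induced path, and so is one of
$$x\dd Q\dd r\dd p_5\dd y_3,\qquad x\dd Q\dd r\dd p_5\dd p_4\dd p_3\dd y_3,$$
according as $y_3$ is or is not adjacent to $p_5$. The two induced paths have length at least four and different
parity, contrary to (1). Thus (4) holds.

\bigskip

Since $y_3$ has no neighbour in $X$, (4) shows that $r\ne q$, and so $r=p_1$. Hence $y_3,y_4$ are adjacent to $p_1$, and
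therefore have no neighbours in $X\cup\{p_2,p_5\}$. They are distinct, because $p_3p_4$ is an edge, and so
$$f(p_1)\le\min(y_3,y_4)<\max(y_3,y_4).$$
Thus the vertex $p$ of (2) is not $p_1$, and one of $p_2,p_3,p_4,p_5$ has a neighbour in $X$.

It follows that there is a path from $C$ to $\{p_3,p_4\}$ with interior in $X\cup\{p_2,p_5\}$. Let $R$ be a
shortest one. By symmetry we may assume that it ends at $p_3$; let $s$ be the vertex before $p_3$.
Then $s\notin C$, and $s$ is the only neighbour of $p_3$ in $C\cup V(R)$. Moreover, $p_3$ is the only neighbour of $p_4$ in
$C\cup V(R)$, since $R$ is shortest and $\{s,p_3,p_4\}$ is not a triangle.

By (3), choose $x\in A$ with a neighbour in $C$ and none in $\{q,s,p_1,p_3,p_4,y_3,y_4\}$. Let $Q_1$ be an induced path
from $x$ to $p_1$ with interior in $C\cup\{q\}$, and let $Q_3$ be an induced path from $x$ to $p_3$ with interior in
$C\cup V(R)$. Their penultimate vertices are $q$ and $s$, so both have length at least three. Now
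$$x\dd Q_1\dd p_1\dd y_3\qquad\hbox{and}\qquad x\dd Q_3\dd p_3\dd y_3$$
are induced paths, so $Q_1,Q_3$ have the same parity by (1). But
$$x\dd Q_1\dd p_1\dd y_4\qquad\hbox{and}\qquad x\dd Q_3\dd p_3\dd p_4\dd y_4$$
are induced paths too, so $Q_1,Q_3$ have different parity by (1). This contradiction proves \ref{radius}.~\bbox

\section{Linked covers}

The second half starts with an observation about $5$-holes. (The case $A=A'$ appears in~\cite{holeseq},
where the path is called a ``handle''.)

\begin{thm}\label{handle}
Let $P$ be a $5$-hole in a triangle-free graph $G$, and let $A,A'\subseteq V(G)$ each contain a neighbour of every
vertex of $P$. Then there are a path $u\dd v\dd w$ of $P$, a vertex $a\in A$ adjacent to $u$ and not to $w$,
and a vertex $b\in A'$ adjacent to $w$ and not to $u$.
\end{thm}
\Proof
Let $P$ have vertices $p_1,\ldots,p_5$ in order, with subscripts modulo five. If the statement fails, then for each $i$,
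$$N(p_i)\cap A\subseteq N(p_{i+2})\cap A\qquad\hbox{or}\qquad N(p_{i+2})\cap A'\subseteq N(p_i)\cap A'.$$
Since five is odd, the two alternatives cannot alternate around the cyclic sequence $1,3,5,2,4$, and so one of them holds
for both $i$ and $i+2$, for some $i$. Combining the two inclusions gives a common neighbour of the
adjacent vertices $p_i$ and $p_{i+4}$. This contradiction proves \ref{handle}.~\bbox

A {\em cover} of a set $B\subseteq V(G)$ is a pair $(z,A)$, where $z\in V(G)\setminus B$ has no neighbour in $B$,
and $A\subseteq N(z)$ contains a neighbour of every vertex of $B$. In particular, $A$ is disjoint from $B$.
Two covers $(z,A)$ and $(z',A')$ of $B$ are {\em linked} if for all adjacent $u,v\in B$, every neighbour of $u$ in $A$
is adjacent to every neighbour of $v$ in $A'$. This relation is symmetric, and it persists when $A,A',B$ are replaced by
subsets, provided that the two pairs remain covers. At the cost of three colours, a new cover can be linked to an old one:

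\begin{thm}\label{link}
Let $(z,A)$ be a cover of $B$ in a pentagonal graph $G$. Let $z'\in B$, and put $A'=N_{G[B]}(z')$ and
$B'=N^2_{G[B]}(z')$. Then there exists $D\subseteq B'$ with $\chi(D)\le 3$ such that $(z,A\setminus N(z'))$ and
$(z',A')$ are linked covers of $B'\setminus D$.
\end{thm}
\Proof
Since $G$ has no triangle, a chord of a cycle of length seven must join two vertices at distance three along the cycle;
and since $G$ has no $7$-hole, every such cycle has a chord.
Let $D_0$ be the set of vertices in $B'$ with no neighbour in $A\setminus N(z')$.

\claim{1}{$\chi(D_0)\le 2$.}
Otherwise $G[D_0]$ has a $5$-hole $P$. Take $u,v,w,a,b$ as in \ref{handle}, and let $c\in A$ be adjacent to $b$.
Since $u\in D_0$, the vertex $a$ is adjacent to $z'$, and hence not to $b$. Since $c$ is adjacent to $b$, it is not
adjacent to $z'$, and hence has no neighbour in $P$. So
$$z\dd a\dd u\dd v\dd w\dd b\dd c\dd z$$
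is a cycle of length seven, and none of $zv,aw,ub,vc,wz,ba,cu$ is an edge, a contradiction. Thus (1) holds.

\bigskip

Choose $t\in A$ adjacent to $z'$, and let $D=D_0\cup(N(t)\cap B')$. Then $\chi(D)\le 3$, and both pairs in the statement are
covers of $B'\setminus D$. Let $u,v\in B'\setminus D$ be adjacent, let $a\in A\setminus N(z')$ be adjacent to $u$,
and let $b\in A'$ be adjacent to $v$. Then
$$z\dd a\dd u\dd v\dd b\dd z'\dd t\dd z$$
is a cycle of length seven, and none of $zv,uz',vt,bz,z'a,tu$ is an edge. The only other possible chord is $ab$, so $a,b$
are adjacent, which proves \ref{link}.~\bbox

On the other hand, a $5$-hole cannot have three pairwise linked covers:

\begin{thm}\label{three}
Let $G$ be pentagonal. If $B\subseteq V(G)$ has three pairwise linked covers, then $\chi(B)\le 2$.
\end{thm}
\Proof
Let the covers be $(z_i,A_i)$ for $i=1,2,3$, and suppose that $G[B]$ has a $5$-hole $P$, with vertices
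$p_1,\ldots,p_5$ in order. Some vertex of $A_1$ has two neighbours in $P$; for otherwise, taking $x,y\in A_1$ adjacent to
$p_1,p_4$ respectively, we obtain the $7$-hole $z_1\dd x\dd p_1\dd p_2\dd p_3\dd p_4\dd y\dd z_1$.
So after renumbering, some $a\in A_1$ is adjacent to $p_1$ and $p_3$. Choose $b\in A_2$ adjacent to $p_4$, and
$c\in A_3$ adjacent to $p_5$. As the covers are linked, the edges $p_3p_4$, $p_4p_5$ and $p_5p_1$ force the edges
$ab$, $bc$ and $ca$. But $G$ has no triangle, and this contradiction proves \ref{three}.~\bbox

It remains to deduce \ref{main}, repeated here for convenience:

\begin{thm}\label{mainagain}
If $G$ is a pentagonal graph, then $\chi(G)\le 25916$.
\end{thm}
\Proof
Let $c_3=2$, and for $m=2,1,0$ let $c_m=14(c_{m+1}+3m)+16$. Thus
$$c_2=128,\qquad c_1=1850,\qquad c_0=25916.$$
We show, for $m=3,2,1,0$ in turn, that every set $B\subseteq V(G)$ with $m$ pairwise linked covers satisfies
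$\chi(B)\le c_m$. For $m=3$ this is \ref{three}.

Let $m\le 2$, and let $(z_i,A_i)$ $(1\le i\le m)$ be pairwise linked covers of $B$. Put $H=G[B]$, and let $z'\in B$.
Apply \ref{link} to each of the $m$ covers, and delete the resulting $3$-colourable sets from $N^2_H(z')$.
What remains has $m+1$ pairwise linked covers, namely $(z_i,A_i\setminus N(z'))$ for $1\le i\le m$, and
$(z',N_H(z'))$. Hence $\chi(N^2_H(z'))\le c_{m+1}+3m$. As this holds for all $z'\in B$, \ref{radius} applied to
the pentagonal graph $H$ gives $\chi(B)\le c_m$, as required.

Taking $m=0$ and $B=V(G)$ proves \ref{mainagain}.~\bbox

\begin{thebibliography}{9}

\bibitem{threesteps} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number.
II. Three steps towards Gy\'arf\'as' conjectures'', {\em J. Combinatorial Theory, Ser. B} 118 (2016), 109--128,
arXiv:1411.6465.

\bibitem{longholes} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number.
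III. Long holes'', {\em Combinatorica} 37 (2017), 1057--1072, arXiv:1506.02232.

\bibitem{chandeliers} M. Chudnovsky, A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number.
V. Chandeliers and strings'', {\em J. Combinatorial Theory, Ser. B} 150 (2021), 195--243.

\bibitem{longodd} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Induced subgraphs of graphs with large chromatic
number. VIII. Long odd holes'', {\em J. Combinatorial Theory, Ser. B} 140 (2020), 84--97, arXiv:1701.07217.

\bibitem{plummerzha} M. Chudnovsky and P. Seymour, ``Proof of a conjecture of Plummer and Zha'',
{\em J. Graph Theory} 103 (2023), 437--450.

\bibitem{gyarfas} A. Gy\'arf\'as, ``Problems from the world surrounding perfect graphs'',
{\em Zastosowania Matematyki} 19 (1987), 413--441.

\bibitem{oddholes} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. I. Odd holes'',
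{\em J. Combinatorial Theory, Ser. B} 121 (2016), 68--84, arXiv:1410.4118.

\bibitem{holeseq} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number.
IV. Consecutive holes'', {\em J. Combinatorial Theory, Ser. B} 132 (2018), 180--235, arXiv:1509.06563.

\bibitem{residue} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number.
X. Holes of specific residue'', {\em Combinatorica} 39 (2019), 1105--1132, arXiv:1705.04609.

\end{thebibliography}
\end{document}
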